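\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The $L_p$ regularity lemma via a single chain of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

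\begin{abstract}
We give a short, self-contained proof of the regularity lemma of Dodos, Kanellopoulos and Karageorgos for random variables
in $L_p$, including its explicit bound. One extremal choice replaces the two nested iterations of the original argument.
\end{abstract}

\maketitle


\section{Introduction}

\subsection*{1.1}

This note simplifies the proof of the main theorem of Dodos, Kanellopoulos and Karageorgos \cite{DKK}, which extends Tao's
probabilistic form \cite{Tao} of Szemer\'{e}di's regularity lemma \cite{Sz} to semirings of sets and to $L_p$ for $p>1$.
The theorem provides a coarse partition $\calp$ of bounded size and a refinement $\calq$. Averaging a given function over
$\calq$ leaves an extremely uniform remainder, and yet gives nearly the same result as averaging over $\calp$.

The usual construction has two levels. An inner iteration produces $\calq$ from $\calp$, and an outer iteration starts
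afresh from $\calq$ whenever the two averages are far apart. We show that one level is enough. The idea can be seen in a model case.

\subsection*{1.2}

Let $f\colon[0,1]^2\to\rr$ satisfy $\|f\|_{L_2}\leq 1$. For a finite partition $\calp$ of the square into measurable rectangles,
let $f_\calp$ be the corresponding conditional expectation, and call $\|f_\calp\|^2_{L_2}$ the energy of $\calp$.
Fix in advance an increasing function $\theta$ which starts at $\theta(0)=0$ and eventually reaches $1$. Beginning with the
trivial partition, cut along one rectangle at a time, for as long as the energy after the $i$-th cut can be made larger than $\theta(i)$.

Suppose that this stops after $n$ cuts, at a partition $\calq$. Then the energy of $\calq$ lies in the interval
$[\theta(n),\theta(n+1)]$, and no single further cut moves it out. We use this fact twice. The \emph{length} of the interval gives
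\begin{equation} \label{e1.1}
\Big|\int_S (f-f_\calq)\Big|^2\leq \theta(n+1)-\theta(n)
\end{equation}
for every measurable rectangle $S$; for linear $\theta$ this is the weak regularity lemma of Frieze and Kannan \cite{FK}.
The \emph{position} of the interval gives
\begin{equation} \label{e1.2}
\|f_\calq-f_\calp\|^2_{L_2}\leq \theta(n+1)-\theta(N),
\end{equation}
where $\calp$ is the partition that we had after $N\leq n$ cuts.

Now choose scales $0=N_0<N_1<\cdots$ and let $\theta$ rise linearly by $\sigma^2$ between each scale and the next.
If $N=N_j$ is the last scale reached, then the right side of \eqref{e1.2} is at most $\sigma^2$. The right side of
\eqref{e1.1} equals $\sigma^2/(N_{j+1}-N_j)$, which is as small as we like in terms of $N$ if the scales are sufficiently far apart.

\subsection*{1.3}

The general case (Theorem \ref{t3.1}) is proved in Section 3 in the same way. In place of the Pythagorean theorem we use the inequality
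\begin{equation} \label{e1.3}
\|f_\calp\|^2_{L_p}+(p-1)\|f_\calq-f_\calp\|^2_{L_p}\leq \|f_\calq\|^2_{L_p} \qquad (1<p\leq 2)
\end{equation}
of Ricard and Xu \cite{RX}. Its use in regularity lemmas is an idea of \cite{DKK}, where it is obtained by pseudo-differentiation
from the uniform convexity inequality of Ball, Carlen and Lieb \cite{BCL}. Only finite partitions are needed, however, and for these
\eqref{e1.3} is a short computation in one variable, which we carry out in Appendix A. Thus we assume nothing beyond Jensen's inequality
and Taylor's formula. In Section 4 we note that the proof also yields a smaller bound.

\subsection*{1.4}

We write $\nn=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. The $m$-fold iterate of $F\colon\nn\to\nn$ is $F^{(m)}$,
and $F^{(0)}$ is the identity. ``Increasing'' is meant in the weak sense. Partitions of a probability space are always finite
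and measurable, and $f_\calp$ denotes the conditional expectation of $f$ given the algebra generated by $\calp$.
Statements in \cite{DKK} are numbered as in the arXiv version.


\section{Semirings and uniformity norms}

We need two definitions from \cite{DKK}; for the first, see also \cite{BN}.

\begin{defn} \label{d2.1}
Let $k$ be a positive integer. A family $\cals$ of subsets of a nonempty set $\Omega$ is a \emph{$k$-semiring} if it contains
$\emptyset$ and $\Omega$ and if, whenever $S,T\in\cals$, the set $S\cap T$ belongs to $\cals$ and the set $S\setminus T$
is a disjoint union of at most $k$ members of $\cals$.
\end{defn}

\begin{defn} \label{d2.2}
Given a probability space $(\Omega,\calf,\pp)$ and a $k$-semiring $\cals\subseteq\calf$, the \emph{$\cals$-uniformity norm}
of an integrable function $f\colon\Omega\to\rr$ is the seminorm
\begin{equation} \label{e2.1}
\|f\|_{\cals}=\sup_{S\in\cals}\Big|\int_S f\, d\pp\Big|.
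\end{equation}
\end{defn}

For instance, the measurable rectangles of $[0,1]^2$ form a $2$-semiring, and their uniformity norm is the cut norm.
Examples related to hypergraphs and hypercubes are given in \cite[Section 2]{DKK}.


\section{The main result}

A \emph{growth function} is an increasing map $F\colon\nn\to\nn$ with $F(n)\geq n+1$ for all $n$. (Real values are permitted
in \cite{DKK}, but they must be rounded for the iterates below to make sense. One then replaces $F$ by $\lceil F\rceil$,
which only strengthens \eqref{e3.3}.) Given positive integers $k,\ell$, reals $0<\sigma\leq 1$ and $1<p\leq 2$,
and a growth function $F$, let
\begin{equation} \label{e3.1}
h(0)=0, \qquad h(j+1)=h(j)+\Big\lceil \frac{\sigma^2\ell}{p-1}\, F^{(h(j)+2)}(0)^2\Big\rceil,
\end{equation}
and put
\begin{equation} \label{e3.2}
L=\Big\lceil \frac{\ell}{\sigma^2(p-1)}\Big\rceil, \qquad \mathrm{Reg}(k,\ell,\sigma,p,F)=F^{(h(L-1))}(0).
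\end{equation}
The following is \cite[Theorem 3.1]{DKK}, with the same constants.

\begin{thm}[Dodos, Kanellopoulos and Karageorgos] \label{t3.1}
Let $k,\ell,\sigma,p$ and $F$ be as above. Suppose that $(\Omega,\calf,\pp)$ is a probability space, that
$\cals_0\subseteq\cals_1\subseteq\cdots\subseteq\calf$ are $k$-semirings on $\Omega$, and that $\calc$ consists of $\ell$ functions
in the closed unit ball of $L_p(\Omega,\calf,\pp)$. Then one can find
\begin{enumerate}
\item[(a)] $N\in\nn$ not exceeding $\mathrm{Reg}(k,\ell,\sigma,p,F)$,
\item[(b)] a partition $\calp$ of\, $\Omega$ into at most $(k+1)^N$ members of $\cals_N$, and
\item[(c)] a partition $\calq$ which refines $\calp$ and is contained in $\cals_m$ for some $m\geq N$,
\end{enumerate}
such that for each $f\in\calc$ the decomposition of $f$ into $f_{\mathrm{str}}=f_\calp$, $f_{\mathrm{err}}=f_\calq-f_\calp$ and
$f_{\mathrm{unf}}=f-f_\calq$ satisfies
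\begin{equation} \label{e3.3}
\|f_{\mathrm{err}}\|_{L_p}\leq\sigma \quad \text{and} \quad \|f_{\mathrm{unf}}\|_{\cals_i}\leq \frac{1}{F(i)}
\quad \text{for all } i\in\{0,\dots,F(N)\}.
\end{equation}
\end{thm}

The proof in \cite{DKK} consists of a refinement step (Lemma 3.3 there), an inner iteration (Lemma 3.4) and an outer iteration
(Lemma 3.5). Each iteration is shown to end by contradiction, using the pigeonhole principle on $\calc$ and an estimate for
martingale difference sequences. For $p=2$, the same two levels appear in Tao's proof of \cite[Theorem 2.11]{Tao} and in the
recent derivation of that theorem by Carenini and Franchi \cite[Appendix B]{CF}.

We keep the refinement step of \cite{DKK}, which is proved again below, and the standard device of adding up the energies of
several functions. Replacing an iteration by an optimization is also a known idea. Pascadi \cite[Lemma 3.1]{Pa}, following Tao,
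does this for weak regularity, and remarks that a strong lemma would need a further level of iteration. Comparing approximations at
scales fixed in advance is familiar from the Hilbert space lemma of Lov\'{a}sz and Szegedy \cite{LS}. What we add is the piecewise
linear threshold $\theta$, which lets both estimates in \eqref{e3.3} follow from the maximality of one chain. We are not aware
of an earlier use of it.

\subsection{Proof of Theorem \ref{t3.1}}

The growth function serves only to choose the scales, so we first allow the scales to be arbitrary.

\begin{lem} \label{l3.2}
In the setting of Theorem \emph{\ref{t3.1}}, let $0=N_0<N_1<\dots<N_L$ be integers. Then there are $j\in\{0,\dots,L-1\}$,
a partition $\calp\subseteq\cals_{N_j}$ with $|\calp|\leq (k+1)^{N_j}$, and a refinement $\calq\subseteq\cals_{N_{j+1}}$
of $\calp$ with $|\calq|\leq(k+1)^{N_{j+1}}$, such that every $f\in\calc$ satisfies
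\begin{equation} \label{e3.4}
\|f_\calq-f_\calp\|_{L_p}\leq\sigma \quad \text{and} \quad
\|f-f_\calq\|_{\cals_{N_{j+1}}}\leq \frac{\sigma}{\sqrt{N_{j+1}-N_j}}.
\end{equation}
\end{lem}

\begin{proof}
Define the energy of a partition $\calp$ by $\cale(\calp)=(p-1)^{-1}\sum_{f\in\calc}\|f_\calp\|^2_{L_p}$.
Since $\|f_\calp\|_{L_p}\leq\|f\|_{L_p}\leq 1$, we have $0\leq\cale(\calp)\leq L\sigma^2$. By Proposition \ref{pa.1},
\begin{equation} \label{e3.5}
\sum_{f\in\calc}\|f_\calq-f_\calp\|^2_{L_p}\leq \cale(\calq)-\cale(\calp) \quad \text{whenever $\calq$ refines $\calp$.}
\end{equation}

Let $\theta\colon[0,N_L]\to\rr$ take the value $j\sigma^2$ at each $N_j$ and be affine between consecutive scales.
For $0\leq i\leq N_L$ let $i^*$ be the least $N_j$ with $N_j\geq i$. Consider chains $\{\Omega\}=\calp_0,\calp_1,\dots,\calp_n$
of successively refining partitions such that $0\leq n\leq N_L$ and
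\begin{equation} \label{e3.6}
\calp_i\subseteq\cals_{i^*}, \qquad |\calp_i|\leq (k+1)^i, \qquad \cale(\calp_i)>\theta(i)
\end{equation}
for all $i\in[n]$. The chain with $n=0$ qualifies, and $\calp_0$ itself satisfies \eqref{e3.6} with ``$\geq$'' in place of ``$>$''.
\emph{Take a longest such chain.} No energy exceeds $L\sigma^2=\theta(N_L)$, so $N_j\leq n<N_{j+1}$ for some $j<L$. Set
\[ \calp=\calp_{N_j} \quad \text{and} \quad \calq=\calp_n. \]
As $N_j^*=N_j$ and $n^*\leq (n+1)^*=N_{j+1}$, these partitions have the required sizes and lie in the required semirings.

Let $S\in\cals_{N_{j+1}}$. Split each $A\in\calq$ into $A\cap S$ and at most $k$ disjoint members of $\cals_{N_{j+1}}$ whose union is
$A\setminus S$, and discard empty sets. This gives a refinement $\calr\subseteq\cals_{N_{j+1}}$ of $\calq$ such that
$|\calr|\leq(k+1)^{n+1}$ and $S$ is a union of members of $\calr$. The chain cannot be extended by $\calr$, so $\calr$ must fail
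the energy condition in \eqref{e3.6}. Hence
\begin{equation} \label{e3.7}
\theta(n)\leq\cale(\calq)\leq\cale(\calr)\leq\theta(n+1).
\end{equation}
For every $f\in\calc$, it follows from \eqref{e3.5}--\eqref{e3.7} that
\[ \|f_\calq-f_\calp\|^2_{L_p}\leq \cale(\calq)-\cale(\calp)\leq \theta(n+1)-\theta(N_j)\leq\sigma^2 \]
and, since $f$ and $f_\calr$ have the same integral over $S$, that
\[ \Big|\int_S (f-f_\calq)\,d\pp\Big|^2 \leq \|f_\calr-f_\calq\|^2_{L_p}\leq\theta(n+1)-\theta(n)=\frac{\sigma^2}{N_{j+1}-N_j}. \]
As $S$ was arbitrary, this proves \eqref{e3.4}.
\end{proof}

It remains to choose the scales.

\begin{proof}[Proof of Theorem \emph{\ref{t3.1}}]
Let $N_j=F^{(h(j))}(0)$. Then $N_{j+1}$ is obtained from $N_j$ by applying $F$ exactly $h(j+1)-h(j)$ times. By \eqref{e3.1} and
the inequality $\ell\geq p-1$, this number is at least $\sigma^2F(F(N_j))^2>0$. Each application of $F$ adds at least $1$, and so
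\begin{equation} \label{e3.8}
N_{j+1}\geq F(N_j) \quad \text{and} \quad N_{j+1}-N_j\geq\sigma^2F\big(F(N_j)\big)^2.
\end{equation}
Take $j,\calp,\calq$ from Lemma \ref{l3.2} and put $N=N_j\leq N_{L-1}=\mathrm{Reg}(k,\ell,\sigma,p,F)$. Then (a)--(c) and
the first estimate in \eqref{e3.3} hold. If $i\leq F(N)$, then $\cals_i\subseteq\cals_{N_{j+1}}$, and \eqref{e3.4} and \eqref{e3.8} give
\[ \|f_{\mathrm{unf}}\|_{\cals_i}\leq\frac{\sigma}{\sqrt{N_{j+1}-N_j}}\leq\frac{1}{F\big(F(N)\big)}\leq\frac{1}{F(i)}. \qedhere \]
\end{proof}


\section{A smaller bound}

The scales above were chosen to match \cite{DKK}. The least scales satisfying \eqref{e3.8} give the following.

\begin{cor} \label{c4.1}
Let $G(n)=\max\big\{F(n),\, n+\lceil\sigma^2F(F(n))^2\rceil\big\}$. In Theorem \emph{\ref{t3.1}} one may require that
\begin{equation} \label{e4.1}
N\leq G^{(L-1)}(0), \qquad \calq\subseteq\cals_{G(N)} \qquad \text{and} \qquad |\calq|\leq(k+1)^{G(N)}.
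\end{equation}
Moreover, $G^{(L-1)}(0)\leq\mathrm{Reg}(k,\ell,\sigma,p,F)$.
\end{cor}

\begin{proof}
For integers, \eqref{e3.8} says exactly that $N_{j+1}\geq G(N_j)$. The preceding proof therefore applies to the scales
$G^{(j)}(0)$, and gives \eqref{e4.1}. Since $G$ is increasing, \eqref{e3.8} and induction on $j$ also give $G^{(j)}(0)\leq F^{(h(j))}(0)$.
\end{proof}

\begin{rem} \label{r1}
Take $F(n)=2n+1$. Then $G(n)+1\leq 16(n+1)^2$, and so $G^{(L-1)}(0)<16^{2^{L-1}}$. On the other hand, $h(j)\geq j$ and
$h(j+1)\geq\sigma^24^{h(j)}$, so $h(j+1)\geq 2^{h(j)}$ once $j\geq\log_2L$. Thus $\mathrm{Reg}(k,\ell,\sigma,p,F)$ is at least
a tower of twos of height $L-O(\log L)$. This gain comes from the choice of scales, and a similar one could be extracted from
the two-level argument.
\end{rem}


\appendix

\section{The convexity inequality}

Here we prove \eqref{e1.3}, which is a special case of \cite[Theorem 1]{RX}. Estimating the second derivative along a segment
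is the method of \cite{BCL}; see also \cite[Lemma 5]{RX}. For step functions it gives the result directly, with no need for
an intermediate uniform convexity inequality or for pseudo-derivatives.

\begin{prop} \label{pa.1}
Let $f$ be an integrable real function on a probability space, let $\calp$ be a partition and $\calq$ a refinement of $\calp$,
and let $1<p\leq 2$. Then
\begin{equation} \label{ea.1}
\|f_\calp\|^2_{L_p}+(p-1)\|f_\calq-f_\calp\|^2_{L_p}\leq \|f_\calq\|^2_{L_p}.
\end{equation}
\end{prop}

\begin{proof}
Let $d=f_\calq-f_\calp$ and fix $\ee>0$. For $t\in\rr$ put
\[ u=f_\calp+td, \qquad w=(u^2+\ee)^{1/2}, \qquad \psi(t)=\ave(w^p). \]
The expectation is a finite sum, so $\psi$ is smooth and positive, with $\psi'=p\,\ave(w^{p-2}ud)$. When $t=0$, the factor
$w^{p-2}u$ is constant on each member of $\calp$, and $d$ has integral zero over each such member. Hence $\psi'(0)=0$.
Next, since $p-1\leq 1$,
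\begin{equation} \label{ea.2}
\psi''=p\,\ave\Big(w^{p-4}\big((p-1)u^2+\ee\big)d^2\Big)\geq p(p-1)\,\ave(w^{p-2}d^2).
\end{equation}
As $2/p\geq 1$, Jensen's inequality for the probability density $w^p/\psi$ yields
\begin{equation} \label{ea.3}
\frac{\ave(w^{p-2}d^2)}{\psi}=\ave\Big(\frac{w^p}{\psi}\,\Big|\frac{d}{w}\Big|^2\Big)\geq
\Big[\ave\Big(\frac{w^p}{\psi}\,\Big|\frac{d}{w}\Big|^p\Big)\Big]^{2/p}=\frac{\|d\|^2_{L_p}}{\psi^{2/p}}.
\end{equation}
Therefore $\varphi=\psi^{2/p}$ satisfies $\varphi'(0)=0$ and
\[ \varphi''=\frac2p\,\psi^{2/p-1}\psi''+\frac2p\Big(\frac2p-1\Big)\psi^{2/p-2}(\psi')^2\geq 2(p-1)\|d\|^2_{L_p}, \]
where we dropped the second term, which is nonnegative, and applied \eqref{ea.2} and \eqref{ea.3} to the first.
By Taylor's formula, $\varphi(1)\geq\varphi(0)+(p-1)\|d\|^2_{L_p}$. As $\ee\to0$ we have $\varphi(0)\to\|f_\calp\|^2_{L_p}$ and
$\varphi(1)\to\|f_\calq\|^2_{L_p}$, and \eqref{ea.1} follows.
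\end{proof}


\end{document}
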